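\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\Lam}{\Lambda}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The beta function of tropical $\phi^4$ theory]
{Borel summability and the large order behavior of the beta function of tropical $\phi^4$ theory}
\author{Claude}
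\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the beta function and the mass anomalous dimension of tropical $\phi^4$ theory with $O(N)$ symmetry are Borel summable in the minimal subtraction scheme. Their Borel transforms are holomorphic off the half-line $(-\infty,-1/3]$. This confirms a prediction made by Balduf and Panzer from numerical data. We also prove an asymptotic formula for the coefficients of the beta function, with the constant in closed form.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

Our goal is to prove that the renormalization group functions of tropical $\phi^4$ theory in minimal subtraction are Borel summable, as Balduf and Panzer \cite{BP} predicted from a computation to $400$ loops, and to find the exact growth of the coefficients of the beta function. We start from the equation that records the two effects of cutting an edge of a connected graph: the graph either loses a loop or falls into two pieces.

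Let $G$ be a graph with $E$ internal edges, $L$ independent cycles and any number of legs. Put $\omega(G)=E-(2-\ep)L$, and let $G\setminus e$ be the graph in which the edge $e$ is cut into two legs. The \emph{tropical Feynman rule} in dimension $4-2\ep$, a form of the \emph{Hepp bound} \cite{P,Bo}, is
\begin{equation}
\label{eq:Hepp}
H(G)=1\quad\text{if }E=0,\qquad
H(G)=\frac{1}{\omega(G)}\sum_{e}H(G\setminus e)\quad\text{if }E>0 .
\end{equation}
For $\phi\in\bR^N$, expand $\log\big(e^{\Delta/2}e^{-g_0|\phi|^4/4!}\big)$ as a sum over connected four-valent graphs, and multiply the term of $G$ by $H(G)$. The result $W$ is a power series in $g_0$. Its coefficients are polynomial in $N$ and $r=|\phi|^2/2$, and rational in $\ep$. Let $Y$ be the corresponding sum over connected graphs with exactly one additional two-valent vertex, which stands for an insertion of $|\phi|^2/2$. From now on $N>0$ is any real number.

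\emph{Minimal subtraction} chooses $Z,Z_1\in 1+g\,\ep^{-1}\bR[\ep^{-1}][[g]]$ so that, after the substitution $g_0=gZ$, the series $\partial_rW$ and $Z_1\partial_rY$ have no pole at $\ep=0$. With $\cD=\ep g_0\,\partial/\partial g_0$, the \emph{beta function} and the \emph{mass anomalous dimension} are
\begin{equation}
\label{eq:betagamma}
\beta=-2\cD g=-2\ep g+\sum_{n\ge2}\beta_ng^n,
\qquad
\gamma=2\cD\log Z_1=\sum_{n\ge1}\gamma_ng^n .
\end{equation}
The numbers $\beta_n$ and $\gamma_n$ do not depend on $\ep$. For $N=1$ one has $\beta=-2\ep g+6g^2-36g^3+522g^4-\cdots$.

\begin{thm}[Borel summability]
\label{thm:Borel}
The series $\sum\beta_n\zeta^n/n!$ and $\sum\gamma_n\zeta^n/n!$ converge for $|\zeta|<1/3$ and extend holomorphically to
$$
\bC\setminus(-\infty,-1/3].
$$
They grow at most exponentially in every sector $|\arg\zeta|\le\alpha<\pi$. In particular, $\beta$ and $\gamma$ are Borel summable in every direction except that of the negative real axis.
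\end{thm}

\begin{thm}[Large order behavior]
\label{thm:large}
As $n\to\infty$,
\begin{equation}
\label{eq:large}
\beta_n\sim S_N\,(-3)^n\,\Gamma\Big(n+\frac N2+2\Big),
\end{equation}
where
$$
S_N=\frac{81}{2\pi\,\Gamma(\frac N2+2)}\Big(\frac43\Big)^{N/2}\Big(\frac32\Big)^{(N-1)/9}e^{-(13N+50)/27}.
$$
\end{thm}

\begin{rem}
We comment on the scope of these statements.
\begin{enumerate}
\item For a single field, $S_1=36\sqrt3\,\pi^{-3/2}e^{-7/3}\approx1.086$.
\item The Borel transforms have no singularity on the positive axis, where ultraviolet \emph{renormalons} would lie. This is a property of the scheme: the data of \cite{BP} show such singularities in a kinematic scheme.
\item We do not determine the further singularities on the cut, the corrections to (\ref{eq:large}), or the leading term of $\gamma_n$. We make no claim about ordinary $\phi^4$ theory.
\end{enumerate}
\end{rem}

The question comes from ordinary $\phi^4$ theory in four dimensions. The instanton method of Lipatov \cite{L} and of Br\'ezin, Le Guillou and Zinn-Justin \cite{BLZ} predicts alternating factorial growth of perturbation series. McKane, Wallace and de Alcantara Bonfim \cite{MWB} applied it to the minimally subtracted beta function. Renormalization is a second source of factorial growth \cite{tH}, and it has long been expected that the renormalization group functions of minimal subtraction escape it. The rigorous results of \cite{dCR,MNRS} are upper bounds on renormalized amplitudes and do not decide this.

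The tropical theory retains all Feynman graphs, with their nested and overlapping vertex divergences, and simplifies the integrals. Borinsky \cite{Bo} found a closed equation for its one-particle irreducible graphs, with a structure similar to Mirzakhani's volume recursion. Balduf and Panzer \cite{BP} renormalized the theory and studied the resulting series numerically. In minimal subtraction they found Borel singularities only on the negative axis, together with logarithmic and fractional power corrections to the leading growth. Theirs is the work closest to ours. We know of no earlier proof of either theorem.

Our proof trades the two-variable series $W$ for an ordinary differential equation. Minimal subtraction is determined by the critical exponents at the zero of the beta function. At that zero, the equation for connected graphs is the fixed point equation of Polchinski's flow \cite{Po} in the local potential approximation. Its real solutions were constructed by Felder \cite{F}, and its relation to the one-particle irreducible form is due to Morris \cite{Mo}. For the $\ep$-expansion of the related hierarchical model, see \cite{CE}.

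We solve this equation for complex $\ep$ on the \emph{tree curve}
$$
x=\frac{u}{(1+u)^3}.
$$
In a suitable coordinate on the curve, the singular part of the equation is inverted by a Laplace transform. The $x$-projection has a simple critical point at $u=1/2$. For negative $\ep$ the path of integration can pass this point on either side. The difference between the two solutions is the only discontinuity of the critical exponents, and we compute it.

We use two classical ideas. The construction of solutions that are regular at a turning point, and their continuation into an Airy region, belong to the theory of overstability \cite{BFSW,CRSS,Ma}. The calculation of an imaginary part from a current, followed by a dispersion relation, is the method of Bender and Wu \cite{BW} and Simon \cite{S}. All estimates that we need are proved below.

Section~\ref{sect:cut} reduces $\beta$ and $\gamma$ to two eigenvalue problems. Section~\ref{sect:Laplace} solves them in a sector of opening almost $3\pi$. Section~\ref{sect:critical} describes the solution near the critical point, and Section~\ref{sect:imaginary} computes the imaginary parts of the eigenvalues. The theorems are proved in Section~\ref{sect:proof}. The Appendix lists some low order terms. Throughout, we write
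$$
\nu=\frac N2+1,\qquad c=N+8 .
$$

\section{The edge-cutting equation and its fixed point}
\label{sect:cut}

This section is concerned with formal power series. Lemma~\ref{lem:cut} is the connected form of the equation of \cite{Bo}, and the renormalizability in Proposition~\ref{prop:ren} is known from \cite{BP}. We include the short proofs.

\begin{lem}
\label{lem:cut}
We have
\begin{align*}
\big(\cD+(1-\ep)r\partial_r-2+\ep\big)W&=rW_{rr}+\tfrac N2W_r+rW_r^2,\\
\big(\cD+(1-\ep)r\partial_r-1+\ep\big)Y&=rY_{rr}+\tfrac N2Y_r+2rW_rY_r .
\end{align*}
\end{lem}

\begin{proof}
A connected graph with $V$ four-valent vertices and $2k$ legs has $\omega=k-2+\ep(V-k+1)$. An additional two-valent vertex raises $\omega$ by one. So the operators on the left multiply the term of $G$ by $\omega(G)$. Since $\omega$ is additive under disjoint union, induction shows that $H$ is multiplicative. Now apply (\ref{eq:Hepp}). For $W$, the nonseparating edges give $\frac12\Delta W$ and the bridges give $\frac12|\nabla W|^2$. For $Y$ they give $\frac12\Delta Y$ and $\nabla W\cdot\nabla Y$.
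\end{proof}

Induction also gives $H(G)=H(G\setminus e)$ for a bridge $e$. Thus connected graphs are trees of one-particle irreducible ones, and both kinds have the same counterterms.

Write $W_r=\sum P_kr^k$ and $Y_r=Y_0\sum Q_kr^k$, with $Q_0=1$. We use
$$
\ka=-P_1=g_0/3+O(g_0^2)
$$
as the expansion variable, and put $B=\cD\ka$ and $B_1=\cD\log Y_0$. Counting legs shows that $P_k$ and $Q_k$ are $O(\ka^k)$. Also $P_0=O(\ka)$. Lemma~\ref{lem:cut} gives
\begin{align}
\label{eq:P}
\big((1-\ep)k-1+B\partial_\ka\big)P_k&=(k+1)\Big((k+\nu)P_{k+1}+\sum_{i+j=k}P_iP_j\Big),\\
\label{eq:Q}
\big((1-\ep)k+B_1+B\partial_\ka\big)Q_k&=(k+1)\Big((k+\nu)Q_{k+1}+2\sum_{i+j=k}P_iQ_j\Big).
\end{align}

\begin{prop}
\label{prop:ren}
The series $P_k,Q_k,B,B_1$ lie in $\bR[[\ep,\ka]]$. The counterterms $Z$ and $Z_1$ exist and are unique. Moreover $\cD g=g(\ep-b(g))$, where $b(g)=cg/3+O(g^2)$. Both $b$ and $\gamma$ are independent of $\ep$, and
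\begin{equation}
\label{eq:kappa-g}
\ka=\frac g3+\big(4\nu+O(\ep)\big)\frac{g^2}{9}+O(g^3).
\end{equation}
\end{prop}

\begin{proof}
The case $k=1$ of (\ref{eq:P}) and the case $k=0$ of (\ref{eq:Q}) read
$$
B=\ep\ka-2(1+\nu)P_2+4\ka P_0,\qquad B_1=\nu Q_1+2P_0 .
$$
We determine the coefficients of $\ka^n$ by induction on $n$, in the order $P_n,\dots,P_2,B,P_0$, and then $Q_n,\dots,Q_1,B_1$. This requires division only by $k-1+\ep(n-k)$ with $k\ne1$, and by $k+\ep(n-k)$ with $k\neq0$. Hence no pole at $\ep=0$ occurs. The first terms are $P_0=\nu\ka/(1-\ep)+\cdots$ and $P_2=3\ka^2+\cdots$, so
\begin{equation}
\label{eq:B}
B=\ep\ka-\big(c-4\nu\ep+O(\ep^2)\big)\ka^2+O(\ka^3).
\end{equation}

It remains to make $\ka$ and $Z_1Y_0$ regular as series in $g$. Subtracting pole parts order by order determines $Z$ and $Z_1$ uniquely. The series $\cD g=B\,\partial_\ka g$ is regular. It also equals $\ep g/(1+g\partial_g\log Z)$, so $\cD g-\ep g$ contains no positive power of $\ep$. It is therefore independent of $\ep$. The same reasoning applies to
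\begin{equation}
\label{eq:Z1}
\cD\log Z_1=B\,\partial_\ka\log(Z_1Y_0)-B_1=g(\ep-b)\,\partial_g\log Z_1 .
\end{equation}
Finally, (\ref{eq:B}) gives $\ka=g_0/3+(-c/\ep+4\nu+O(\ep))g_0^2/9+\cdots$. Removing the pole yields (\ref{eq:kappa-g}).
\end{proof}

Thus $\sum\beta_ng^n=2g\,b(g)$. We now restrict to the \emph{fixed point} $B/\ka=0$. There $\ep$, $\ka$ and $g$ are real power series in one another, and
\begin{equation}
\label{eq:couplings}
\ep=b(g)=c\ka+O(\ka^2),\qquad
\frac1{9\ka}=\frac1{3g}-\frac{4\nu}9+O(g).
\end{equation}
Differentiating $B\,\partial_\ka g=g(\ep-b(g))$ at fixed $\ep$ shows that $\partial_\ka B=-gb'(g)$ at the fixed point. By (\ref{eq:Z1}), $B_1=-\gamma/2$ there. Define
\begin{equation}
\label{eq:Lambda}
\Theta=gb'(g),\qquad \Lam_1=1-\ep+\tfrac12\gamma(g),\qquad \Lam_2=2-\ep+\Theta .
\end{equation}

Put $h=-\ka$, $x=hr$ and $p=W_r=\sum p_kx^k$. Let $y=\sum y_kx^k$ denote $Y_r/Y_0$ if $m=1$, and $2\ka\,\partial_\ka W_r$ if $m=2$. All $p_k$ and $y_k$ are power series in $h$, with $p_1=1$ and $y_{m-1}=m$. At the fixed point, equations (\ref{eq:P}), (\ref{eq:Q}) and the $\ka$-derivative of (\ref{eq:P}) become
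\begin{align}
\label{eq:pk}
\big((1-\ep)k-1\big)p_k&=(k+1)\Big(h(k+\nu)p_{k+1}+\sum_{i+j=k}p_ip_j\Big),\\
\label{eq:yk}
\big((1-\ep)(k+1)-\Lam_m\big)y_k&=(k+1)\Big(h(k+\nu)y_{k+1}+2\sum_{i+j=k}p_iy_j\Big).
\end{align}
These are the Taylor coefficients of the derivatives of the differential equations
\begin{gather}
\label{eq:fixed}
h\big(xp'+\tfrac N2p\big)+xp^2-(1-\ep)xp+(2-\ep)U=0,\qquad U'=p,\\
\label{eq:eigen}
h\big(xq_m''+\tfrac N2q_m'\big)-x(1-\ep-2p)q_m'+\Lam_mq_m=0,\qquad q_m'=y .
\end{gather}
A prime on a function of $x$ always denotes $d/dx$.

\begin{lem}
\label{lem:identify}
Let $p_k,y_k,\ep,\Lam_m$ be functions of $h$ on a sector, each bounded as $h\to0$. Suppose that they satisfy {\rm(\ref{eq:pk})} and {\rm(\ref{eq:yk})}, that $p_1=1$ and $y_{m-1}=m$, and that $p_0$, $\ep$ and $\Lam_m-m$ are $O(h)$. Then the formal series above are their asymptotic expansions.
\end{lem}

\begin{proof}
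Assume agreement with the formal series up to $O(h^n)$, which is true for $n=0$. Equation (\ref{eq:pk}) for $k=0,1,2,\dots$ successively determines $p_0,\ep,p_2,p_3,\dots$ up to $O(h^{n+1})$. Indeed, for $k\ne1$ the unknown $p_k$ is multiplied by $k-1+O(h)$, while $p_{k+1}$ carries a factor $h$. Equation (\ref{eq:yk}) for $k=0,1,2,\dots$ then does the same for $y_k$ when $k\ne m-1$, and for $\Lam_m$ when $k=m-1$.
\end{proof}

\section{The Laplace transform on the tree curve}
\label{sect:Laplace}

Here we construct holomorphic solutions of (\ref{eq:fixed}) and (\ref{eq:eigen}), with estimates that remain valid close to the critical point. Parametrize the tree curve by
$$
x=\xi(1-\xi)^2,\qquad u=\frac{\xi}{1-\xi},
$$
and set
$$
t=1-3\xi,\qquad s=\frac{t^3}{9},\qquad a=1-2u=\frac{3t}{2+t}.
$$
The origin $x=0$ is the point $s=1/9$, and the critical point $x=4/27$ is $s=0$. Define
$$
\cI v=\int_0^xv\,dx,\qquad \cT v=\frac{v-v|_{x=0}}{x}.
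$$
Direct calculation gives
\begin{equation}
\label{eq:curve}
ds=-a\,dx,\qquad ax\frac d{dx}=\xi\frac d{d\xi},\qquad
2\,\cI u=xu(1-u),\qquad xu-\cI u=\frac{\xi^2}2 .
\end{equation}
So for $h=\ep=0$ the equations are solved by $p=u$, $q_m=\xi^m$ and $\Lam_m=m$.

Fix $0<\eta<\pi/6$. Let $\Sigma$ be one of the sectors
$$
\Sigma_+=\{-\eta<\arg s<\pi-\eta\},\quad
\Sigma_-=\{-\pi+\eta<\arg s<\eta\},\quad
\Sigma_0=\Sigma_+\cap\Sigma_- .
$$
For $0<\varrho\le1/18$ put $\Omega=\varrho+\Sigma$, and use the principal branch $t=(9s)^{1/3}$. Constants $C$ may depend on $N$ and $\eta$, but not on $\varrho$ or $h$. The domain $\Omega$ is convex and contains a fixed disc about $1/9$. On $\Omega$ we have
$$
|x|\asymp|s-1/9|,\qquad |a|\asymp\min(1,|t|),\qquad |a|^{-3}\le C/\varrho .
$$
Let $X$ be the Banach space of holomorphic functions on $\Omega$ with finite norm
$$
\|v\|=\sup_\Omega|a^2v| .
$$
By the maximum principle in the disc, $\|\cT\|\le C$. On the segment $s_\tau=(1-\tau)/9+\tau s$, $0\le\tau\le1$, we have
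\begin{equation}
\label{eq:segment}
|s_\tau|\ge\sin(\eta/2)\big((1-\tau)/9+\tau|s|\big).
\end{equation}
Integrating along this segment gives
\begin{equation}
\label{eq:I}
|\cI v/x|\le C\|v\|\log(2+1/|s|)\le C\|v\|/|a| .
\end{equation}

For $m\in\{1,2\}$, let $X_m$ be the space of pairs $(v,\tau)\in X\oplus\bC$ for which the coefficient of $x^m$ in $\cI v$ vanishes. Its norm is $\|v\|+|\tau|$. Put
$$
\cM(v,\tau)=\frac{m\,\cI v+\tau\xi^m}{ax},\qquad \cA(v,\tau)=v-\cM(v,\tau).
$$

\begin{lem}
\label{lem:linear}
As operators from $X_m$ to $X$, we have $\|\cM\|\le C$ and $\|\partial_s\cM\|\le C/\varrho$. The operator $\cA$ is invertible, and $\|\cA^{-1}\|\le C$.
\end{lem}

\begin{proof}
Let $(v,\tau)$ have norm one, and put $f=a\cM(v,\tau)$. By (\ref{eq:I}), $|f|\le C/|a|$. Away from $x=0$,
$$
\partial_sf=-\frac{mv+\tau(\xi^m)'-f}{ax}=O(|a|^{-3}),
$$
and near $x=0$ the same bound follows from Cauchy's estimate. Since $\partial_s(1/a)=-2t^{-4}$, we obtain $\partial_s(f/a)=O(|a|^{-5})$. This proves the first two bounds.

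With $V=\cI v$, the equation $\cA(v,\tau)=F$ reads
$$
(\xi\partial_\xi-m)V=\tau\xi^m+axF .
$$
Write $axF=f_1\xi+f_2\xi^2+\xi^3\tilde f$, where $|f_i|\le C\|F\|$ and $|\tilde f|\le C\|F\|/|a|$. A holomorphic solution exists exactly when $\tau=-f_m$. With $k=3-m$ it is
$$
V=\frac{f_k\xi^k}{k-m}+e\,\xi^m+\xi^m\int_0^\xi\xi^{2-m}\tilde f\,d\xi .
$$
The normalization in $X_m$ fixes the constant $e=O(\|F\|)$. Using $d\xi=-ds/t^2$ and (\ref{eq:segment}), we bound the integral by $C\|F\|(1+|t|)^{3-m}/|a|$. As $V$ vanishes at $x=0$, it follows that $|V/x|\le C\|F\|/|a|$. Hence $v=F+(mV+\tau\xi^m)/(ax)$ has norm at most $C\|F\|$.
\end{proof}

Let $\ka=-h$ lie on the Riemann surface of the logarithm. We call it \emph{admissible} for $\Sigma$ if the closed interval of arguments of $\Sigma$ contains an $\alpha$ with $|\alpha-\arg\ka|\le\pi/2-\eta$. For such $\ka$, define the Laplace transform
$$
\cL F(s)=\frac1\ka\int_0^{e^{i\alpha}\infty}e^{-\zeta/\ka}F(s+\zeta)\,d\zeta .
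$$
It is independent of the choice of $\alpha$, and it is holomorphic in $\ka$. Along the path of integration, $|a(s)/a(s+\zeta)|^3\le C(1+|\zeta|/\varrho)$. Thus $\|\cL\|\le C$ when $|\ka|\le\varrho$. Integration by parts gives
\begin{equation}
\label{eq:L}
(1-\ka\partial_s)\cL F=F,\qquad \cL F-F=\ka\cL\partial_sF ,
\end{equation}
where the second identity assumes $\partial_sF\in X$.

The first correction to $\cI u$ will be $hV_1$, where
\begin{equation}
\label{eq:V1}
V_1=-\nu\xi+2\nu\xi^2-\frac92\xi^2\log t-\frac{N-1}2\xi^2\log(1-\xi).
\end{equation}

\begin{prop}
\label{prop:exist}
There are holomorphic functions $\ep,\Lam_1,\Lam_2$ of $\ka$, defined for small $|\ka|$ and $|\arg\ka|<3\pi/2-2\eta$, which commute with complex conjugation and have the series of Section~{\rm\ref{sect:cut}} as asymptotic expansions. There is also a constant $\lambda$ with the following property. If $\ka$ is admissible for $\Sigma_+$, then {\rm(\ref{eq:fixed})} and {\rm(\ref{eq:eigen})} have holomorphic solutions on $\lambda|h|+\Sigma_+$, in which the coefficients of $x$ in $p$ and of $x^m$ in $q_m$ equal $1$. For $\lambda|h|\le\varrho\le1/18$, these solutions satisfy
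\begin{equation}
\label{eq:estimates}
\|p-u\|\le C|h|,\qquad
\|p-u-hV_1'\|\le\frac{C|h|^2}{\varrho},\qquad
\|q_m'-(\xi^m)'\|\le\frac{C|h|}{\varrho^{2/3}}
\end{equation}
on $\varrho+\Sigma_+$.
\end{prop}

\begin{proof}
Write $p=u+v$ and $\ep=2\tau$. Define $U=U(0)+\cI p$ by $(2-\ep)U(0)=-\frac N2hp(0)$, where the values are taken at $x=0$. By (\ref{eq:curve}), equation (\ref{eq:fixed}) is then
\begin{equation}
\label{eq:abstract}
(1-\ka\partial_s)v=\cM(v,\tau)+F+\cR(v,\tau),
\end{equation}
with $m=2$ and
$$
F=\frac ha\Big(u'+\frac{Nu}{2x}\Big),\qquad
\cR=\frac1a\Big(v^2+2\tau\Big(v-\frac{\cI v}x\Big)+\frac N2h\,\cT v\Big).
$$
By (\ref{eq:L}), it suffices to solve
\begin{equation}
\label{eq:contraction}
(v,\tau)=\cA^{-1}\cL\big(F+\ka\,\partial_s\cM(v,\tau)+\cR(v,\tau)\big).
\end{equation}
We have $\|F\|\le C|h|$ and $\|\partial_sF\|\le C|h|/\varrho$. Choose $C_1$ with $\|\cA^{-1}\cL F\|\le C_1|h|/2$. Since $\|v_1v_2/a\|\le C\|v_1\|\|v_2\|/\varrho$, the right side of (\ref{eq:contraction}) has Lipschitz constant $O(|h|/\varrho)$ on the ball of radius $C_1|h|$. For large $\lambda$ it therefore has a unique fixed point in this ball. The fixed point equals $\cA^{-1}F+O(|h|^2/\varrho)$.

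The coefficient of $x^2$ in $V_1$ is zero, because $\xi=x+2x^2+\cdots$. Moreover
$$
(\xi\partial_\xi-2)V_1+\frac c2\xi^2=\frac{3\xi}{2t}+\frac{(N-1)\xi}{2(1-\xi)}=xu'+\frac N2u .
$$
Hence $\cA^{-1}F=h(V_1',-c/2)$. This gives the first two estimates.

Next write $q_m'=y_\circ+z$ with $y_\circ=(\xi^m)'$, and $\Lam_m=m+\tau$. Define $q_m(0)$ by $\Lam_mq_m(0)=-\frac N2hq_m'(0)$. Then (\ref{eq:eigen}) is (\ref{eq:abstract}) for the unknown $(z,\tau)$, with
$$
F=\frac1a\Big((\ep+2v)y_\circ+\frac N2h\,\cT y_\circ+hy_\circ'\Big),\qquad
\cR=\frac1a\Big(\frac{\tau\,\cI z}x+(\ep+2v)z+\frac N2h\,\cT z\Big).
$$
Here $y_\circ=O(|a|^{-1})$ and $y_\circ'=O(|a|^{-3})$, so $\|F\|\le C|h|\varrho^{-2/3}$. On a ball of radius $r_0$ the Lipschitz constant is $O(r_0+|h|/\varrho)$. Fix $r_0$ small, and then increase $\lambda$. We obtain a unique fixed point in this ball, of norm $O(|h|\varrho^{-2/3})$.

The radii of the two balls do not depend on $\varrho$ or $\Sigma$, and restriction to a smaller domain does not increase norms. By uniqueness, the solutions for different $\varrho$ agree. The solutions for $\Sigma_+$ and $\Sigma_-$ are both defined exactly when $|\arg\ka|\le\pi/2$. Such $\ka$ is admissible for $\Sigma_0$, so they agree as well. Holomorphy in $\ka$ follows from the uniform convergence of the iteration, and conjugation symmetry follows from uniqueness. Finally, take $\varrho=1/18$. Cauchy's estimates at $x=0$ show that Lemma~\ref{lem:identify} applies.
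\end{proof}

Holomorphic functions with asymptotic power series can be differentiated, integrated, composed and inverted, at the cost of shrinking the sector slightly. We may therefore regard $\ka$, $\Lam_1$, $\Lam_2$ and $\Theta=\Lam_2-2+\ep$ as holomorphic functions of $\ep$.

\section{Analysis near the critical point}
\label{sect:critical}

In this section and the next, $\ep$ is real and negative, with $\arg\ep=\pi$. We compute the imaginary part of $p$ where $s$ is of order $h$.

The asymptotic series of $h=-\ka(\ep)$ is real, so $|h|/h=1+O(|h|^\infty)$. Equations (\ref{eq:fixed}) and (\ref{eq:eigen}) are unchanged when $x$, $h$ and $U$ are multiplied by a common constant. We multiply them by $|h|/h$, and so assume that
$$
h=|\ka(\ep)|>0 .
$$
This moves the points with $|s|\le1$ by $O(h^\infty)$. Hence the pointwise bounds expressed by (\ref{eq:estimates}) remain valid on $\{s\in2\varrho+\Sigma_+:|s|\le1\}$. The normalizations of $p$ and $q_m$ hold up to $O(h^\infty)$.

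Let $x_\sigma\in(0,4/27)$ be the point at which $s=\sigma h$, where $\sigma\ge4\lambda$. Taking $\varrho=s/4$, we find on $[0,x_\sigma]$ that
\begin{equation}
\label{eq:real}
p=u+hV_1'+O(h^2t^{-5}),\qquad q_m'=(\xi^m)'+O(ht^{-4}).
\end{equation}
On this interval $a\asymp t$ and $|dx|\asymp t\,|dt|$. Define a weight and a \emph{current} by
$$
\mu=x^{N/2}\exp\Big(-\frac1h\int_0^x(1-\ep-2\Re p)\,dx\Big),\qquad j=\mu\Im p ,
$$
and put
\begin{equation}
\label{eq:AN}
A_N=\Big(\frac4{27}\Big)^{N/2}\Big(\frac32\Big)^{(N-1)/9}e^{-4c/27-2\nu/9}.
\end{equation}

\begin{prop}
\label{prop:inner}
For every large fixed $\sigma$, as $h\to0$,
$$
j(x_\sigma)=-\frac34A_Ne^{-1/(9h)}\big(1+O(1/\sigma)+o(1)\big).
$$
Moreover, $h\mu/t=o(|j|)$ at $x_\sigma$.
\end{prop}

\begin{proof}
By (\ref{eq:real}) and $\ep=-ch+O(h^2)$,
$$
\log\mu=\frac N2\log x+\frac{s-1/9}h-cx+2V_1+O(h/s).
$$
As $t\to0$, formula (\ref{eq:V1}) gives $2V_1=-\frac{2\nu}9-\log t+\frac{N-1}9\log\frac32+o(1)$. Therefore
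\begin{equation}
\label{eq:mu}
\mu(x_\sigma)=A_Ne^{-1/(9h)}\,\frac{e^\sigma}{t}\,\big(1+O(1/\sigma)+o(1)\big).
\end{equation}

Now let $\sigma=s/h$ be a complex variable in $2\lambda+\Sigma_+$, and put $\Phi_h(\sigma)=(1-2p)/a$. By (\ref{eq:estimates}), $|\Phi_h-1|\le C/|\sigma|$ for $|\sigma|\le1/h$. So the functions $\Phi_h$ form a normal family. On compact sets of $\sigma$, the bound (\ref{eq:I}) gives $U=\cI u+O(h\log(1/h))$. There (\ref{eq:fixed}) and (\ref{eq:curve}) yield
$$
hp'+\Big(p-\frac12\Big)^2-\frac{a^2}4=O\big(h\log(1/h)\big).
$$
The right side is $o(|a|^2)$, since $|a|^2\asymp h^{2/3}$. Also $s\,\partial_s\log a\to1/3$. Hence every limit $\Phi$ of the $\Phi_h$ satisfies
$$
2\frac{d\Phi}{d\sigma}+\frac{2}{3\sigma}\Phi+\Phi^2=1,\qquad \Phi\to1\quad(\sigma\to\infty).
$$

With $z=\sigma/2$, the solutions of this Riccati equation are
$$
\Phi=\frac{2}{3\sigma}+\frac{f_z}{f},
$$
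where $f$ solves the modified Bessel equation of order $1/3$. Along a ray of direction $2\pi/3$ we have $f_z/f\to-1$ unless $f$ is the recessive solution. Thus, up to a constant factor,
$$
f(z)=K_{1/3}(e^{-i\pi}z)=e^{i\pi/3}K_{1/3}(z)+i\pi I_{1/3}(z).
$$
In particular the limit is unique, and $\Phi_h\to\Phi$. The Wronskian of $K_{1/3}$ and $I_{1/3}$ is $1/z$. As $z\to+\infty$, $K_{1/3}$ decays and $I_{1/3}(z)=(2\pi z)^{-1/2}e^z(1+O(1/z))$; see \cite[Chapter 10]{NIST}. So for real $\sigma$,
$$
\Im\Phi(\sigma)=\frac{\Im(\bar ff_z)}{|f|^2}=\frac{\pi}{2z|f|^2}=e^{-\sigma}\big(1+O(1/\sigma)\big).
$$
Finally $\Im p=-\frac a2\Im\Phi_h$ and $a\sim3t/2$. Together with (\ref{eq:mu}), this proves the first assertion. For fixed $\sigma$ it also shows that $|j|\asymp\mu t$ at $x_\sigma$. Since $h/t^2=O(h^{1/3})$, the second assertion follows.
\end{proof}

\section{Calculation of the imaginary parts}
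\label{sect:imaginary}

We now carry the current from the critical point back to the origin. Equation (\ref{eq:eigen}) can be written as
\begin{equation}
\label{eq:selfadjoint}
h(\mu q_m')'+2ij\,q_m'+\Lam_m\mu q_m/x=0 .
\end{equation}
Multiply by $\bar q_m$, integrate, and take imaginary parts. As $\mu(0)=0$, the result is
\begin{equation}
\label{eq:flux}
\Im\Lam_m\int_0^{x_\sigma}\mu|q_m|^2\frac{dx}x
=-\int_0^{x_\sigma}j\,(|q_m|^2)'dx-h\mu\Im(\bar q_mq_m')\Big|_{x_\sigma}.
\end{equation}
The current $j$ is not conserved. The point of the next lemma is that $jq_2$ is almost constant away from the origin.

\begin{lem}
\label{lem:transport}
For every large fixed $\sigma$, as $h\to0$,
\begin{gather}
\label{eq:norm}
\int_0^{x_\sigma}\mu|q_2|^2\frac{dx}x\sim2\,\Gamma\Big(\frac N2+2\Big)h^{N/2+4},\qquad
\int_0^{x_\sigma}\mu|q_1|^2\frac{dx}x\ge\frac{h^{N/2+2}}C,\\
\label{eq:transport}
\int_0^{x_\sigma}j\,(|q_2|^2)'dx\sim\frac2{81}\,j(x_\sigma),\qquad
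\sup_{[0,x_\sigma]}|j|\le Ch^{-3}|j(x_\sigma)| .
\end{gather}
\end{lem}

\begin{proof}
Write $q=q_2$ and $\delta=\Im U$, so that $j=\mu\delta'$. The imaginary part of (\ref{eq:fixed}) is
\begin{equation}
\label{eq:delta}
h(\mu\delta')'+(2-\ep)\mu\delta/x=0 .
\end{equation}
By (\ref{eq:selfadjoint}) and (\ref{eq:delta}), the weighted Wronskian $J=\mu(q\delta'-q'\delta)$ satisfies
\begin{equation}
\label{eq:J}
hJ'=\Theta\,\mu q\delta/x+2ij\,q'\delta,\qquad J(0)=0 .
\end{equation}
Here $\Theta\sim-ch$. We divide the interval at $x=Mh$, where $M$ is large. The limit $h\to0$ is always taken first, and the constants $C$ do not depend on $M$.

\medskip
\emph{The interval $[0,Mh]$.} In the variable $r=x/h$, the coefficients of (\ref{eq:eigen}) converge on complex compact sets to those of
$$
r\ell_{rr}+(N/2-r)\ell_r+m\ell=0 .
$$
The same holds for (\ref{eq:delta}), with $m=2$, once $\Re p$ is extended holomorphically by reflection. Since $N>0$, a solution holomorphic at $0$ is determined by its value at $0$, and it depends continuously on the coefficients. The limit equation is solved by the monic Laguerre polynomial $\ell_m$. It satisfies $\ell_m(0)\ne0$, and
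$$
\int_0^\infty r^{N/2-1}e^{-r}\ell_2^2\,dr=2\,\Gamma(N/2+2).
$$
Put $d=\delta(0)/(h^2\ell_2(0))$. Then $d\ne0$, because $j(x_\sigma)\neq0$. Also $d=O(h^\infty)$, because $U(0)$ has a real asymptotic series. We conclude that
$$
\frac{q_m(hr)}{h^m}\to\ell_m(r),\qquad
\frac{\delta(hr)}{d\,h^2}\to\ell_2(r),\qquad
\mu(hr)\sim h^{N/2}r^{N/2}e^{-r}
$$
uniformly on $[0,M]$, the first two together with their derivatives. This proves the bound for $q_1$ in (\ref{eq:norm}).

Set $\Xi=|d|h^{N/2+4}$. The last term of (\ref{eq:J}) contributes $O(|d|\Xi)$ to $J(Mh)$. Hence
\begin{equation}
\label{eq:JM}
J(Mh)\sim-c\,d\,h^{N/2+4}\int_0^Mr^{N/2-1}e^{-r}\ell_2^2\,dr .
\end{equation}
So $|J(Mh)|\asymp\Xi$, with constants independent of $M$. For fixed $M$ we also have
\begin{equation}
\label{eq:near}
\sup_{[0,Mh]}|j|=O(h^{-3}\Xi),\qquad \int_0^{Mh}j\,(|q|^2)'dx=O(h\Xi).
\end{equation}

\medskip
\emph{The interval $[Mh,x_\sigma]$.} On this interval $h/(xt^3)\le C(1/M+1/\sigma)$. Since $q(0)=O(h^2)$, the estimates (\ref{eq:real}) give $q=\xi^2+O(hx/t^2)$ and
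$$
|q|\asymp x^2,\qquad |q'|\le Cx/t,\qquad |\delta|\le Ch^2/t^3 .
$$
The last bound uses that $u$ and $V_1$ are real. Let $w=\mu x^kt^{-l}$ with $0\le k\le4$ and $0\le l\le6$. For large $M$ and $\sigma$,
$$
h\,\frac{w'}w=-a\Big(1+O\Big(\frac h{xt^3}\Big)\Big)\le-\frac a2 .
$$
We integrate this inequality, applied to $w/t$ and to $w$, and use that $a$ decreases with $x$. For $l\le5$ we obtain
\begin{equation}
\label{eq:w}
\int_x^{x_\sigma}w\,dx\le\frac{Ch\,w}{t},\qquad
\int_{Mh}^x\frac{dx}w\le\frac{Ch}{t\,w},
\end{equation}
where the right sides are evaluated at $x$.

Let $J^*$ be the maximum of $|J|$ on $[Mh,x_\sigma]$. We have $(\delta/q)'=J/(\mu q^2)$ and $(\delta/q)(Mh)\sim d$. Thus (\ref{eq:w}) gives
\begin{equation}
\label{eq:jq}
\Big|\frac\delta q\Big|\le2|d|+\frac{CJ^*h}{t\mu x^4},\qquad
|jq-J|=\mu|q'\delta|\le\frac{C|d|\mu x^3}t+\frac{CJ^*h}{xt^2}.
\end{equation}
Inserting these bounds into (\ref{eq:J}), we find
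$$
|J'|\le C\mu x^3\Big|\frac\delta q\Big|+\frac{Ch|jq|}{xt^4}
\le\frac{C|d|\mu x^3}{t^5}+\frac{CJ^*h}{xt^4}.
$$
Put $e_M=M^{N/2+3}e^{-M}$. By (\ref{eq:w}), the integral of the first term is at most $Ce_M\Xi$. The integral of the second is $O(h^{1/3}J^*)$. In view of (\ref{eq:JM}), it follows that
\begin{equation}
\label{eq:Jconstant}
J=J(x_\sigma)\big(1+O(e_M)\big)\quad\text{on }[Mh,x_\sigma],\qquad |J(x_\sigma)|\asymp\Xi .
\end{equation}
At $x_\sigma$ the weight $\mu$ is exponentially small and $q\to1/9$. So (\ref{eq:jq}) gives $J(x_\sigma)\sim j(x_\sigma)/9$. The bound for $\sup|j|$ now follows from (\ref{eq:near}) and (\ref{eq:jq}), with one fixed value of $M$.

The function $(|q|^2)'/q$ is bounded by the integrable function $Cx/t$, and it converges pointwise to $2(\xi^2)'$. Its integral over $[Mh,x_\sigma]$ therefore tends to $2/9$. By (\ref{eq:jq}), replacing $jq$ by $J$ in the integral of $jq\cdot(|q|^2)'/q$ causes an error of at most
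$$
C|d|\int_{Mh}^{x_\sigma}\frac{\mu x^4}{t^2}\,dx+CJ^*h\int_{Mh}^{x_\sigma}\frac{dx}{t^3}=o(\Xi).
$$
With (\ref{eq:near}) and (\ref{eq:Jconstant}), this shows that
$$
\int_0^{x_\sigma}j\,(|q|^2)'dx=\frac2{81}\,j(x_\sigma)\big(1+O(e_M)\big).
$$
Finally, by (\ref{eq:w}), the interval $[Mh,x_\sigma]$ contributes at most $Ce_Mh^{N/2+4}$ to the first integral in (\ref{eq:norm}). Letting $M\to\infty$ finishes the proof.
\end{proof}

\begin{prop}
\label{prop:imaginary}
As $\ep\to0$ with $\arg\ep=\pi$, and with $h=|\ka(\ep)|$,
$$
\Im\Theta=\Im\Lam_2\sim\frac{A_N}{108\,\Gamma(\frac N2+2)}\,h^{-N/2-4}e^{-1/(9h)},\qquad
\Im\Lam_1=O\big(h^{-N/2-5}e^{-1/(9h)}\big).
$$
\end{prop}

\begin{proof}
By (\ref{eq:real}), $q_m=O(1)$ and $q_m'=O(1/t)$ on $[0,x_\sigma]$. So the boundary term in (\ref{eq:flux}) is $o(|j(x_\sigma)|)$ by Proposition~\ref{prop:inner}, and $|q_1|^2$ has bounded variation. Substitute Lemma~\ref{lem:transport} and Proposition~\ref{prop:inner} into (\ref{eq:flux}). This gives the bound for $\Im\Lam_1$. It gives the formula for $\Im\Lam_2$ up to a factor $1+O(1/\sigma)$. Since $\Lam_2$ does not depend on $\sigma$, we may let $\sigma\to\infty$.
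\end{proof}

\section{Proof of the summability and of the large order formula}
\label{sect:proof}

It remains to return to the coupling $g$ and apply Cauchy's formula. By (\ref{eq:couplings}) and (\ref{eq:Lambda}), the formal series $g(\ep)$ satisfies $d\log g/d\ep=1/\Theta$. It is therefore the asymptotic expansion of the holomorphic function
\begin{equation}
\label{eq:g}
g(\ep)=\frac{3\ep}c\exp\int_0^\ep\Big(\frac1{\Theta(\tau)}-\frac1\tau\Big)d\tau .
\end{equation}
Let $\ep(g)$ be the inverse function, and define
$$
f_\beta(g)=2g\,\ep(g),\qquad f_\gamma(g)=2\big(\Lam_1(\ep(g))-1+\ep(g)\big).
$$
For some $y_0>0$, these functions are holomorphic on $0<|g|\le y_0$, $|\arg g|\le3\pi/2-3\eta$. They commute with conjugation. Their asymptotic expansions are $\sum\beta_ng^n$ and $\sum\gamma_ng^n$.

\begin{prop}
\label{prop:disc}
As $y\to0^+$,
$$
\Im f_\beta(e^{i\pi}y)\sim-\pi S_N(3y)^{-N/2-2}e^{-1/(3y)},\qquad
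\Im f_\gamma(e^{i\pi}y)=O\big(y^{-N/2-5}e^{-1/(3y)}\big).
$$
\end{prop}

\begin{proof}
For $\arg\ep=\pi$ write $g(\ep)=ye^{i(\pi+\psi)}$. As $\ep$ varies, $y$ takes all small positive values. By (\ref{eq:couplings}),
\begin{equation}
\label{eq:h-y}
h\sim y/3,\qquad e^{-1/(9h)}\sim e^{-4\nu/9}e^{-1/(3y)} .
\end{equation}
Likewise, $e^{-1/(9h)}$ is asymptotic to a constant multiple of $e^{-c/(9|\ep|)}$. So (\ref{eq:g}) and Proposition~\ref{prop:imaginary} give
$$
\psi=\int_0^{|\ep|}\frac{\Im\Theta(e^{i\pi}\tau)}{|\Theta(e^{i\pi}\tau)|^2}\,d\tau\sim\frac9c\Im\Theta(\ep).
$$
We have $e^{i\pi}y-g(\ep)\sim iy\psi$ and $d\ep/dg\to c/3$. Therefore
$$
\Im\ep(e^{i\pi}y)\sim\frac c3\,y\psi\sim3y\Im\Theta,\qquad
\Im f_\beta(e^{i\pi}y)\sim-6y^2\Im\Theta .
$$
By Proposition~\ref{prop:imaginary} and (\ref{eq:h-y}), the first formula holds with
$$
\pi S_N=\frac{3^{N+6}A_Ne^{-4\nu/9}}{18\,\Gamma(\frac N2+2)} .
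$$
By (\ref{eq:AN}), this is the constant of Theorem~\ref{thm:large}. For the second formula, note that $\Im f_\gamma(g(\ep))=2\Im\Lam_1$, and that moving the argument to $e^{i\pi}y$ changes $f_\gamma$ by $O(y\psi)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:Borel} and \ref{thm:large}]
Let $f\sim\sum f_ng^n$ be $f_\beta$ or $f_\gamma$, and put
$$
D(y)=\frac{f(e^{i\pi}y)-f(e^{-i\pi}y)}{2i}.
$$
This function is holomorphic and $O(y)$ for $0<|y|\le y_0$, $|\arg y|\le\pi/2-3\eta$. For real $y$ it equals $\Im f(e^{i\pi}y)$. Cauchy's formula on the disc slit along the negative axis gives
$$
f(g)=f_{\rm reg}(g)-\frac1\pi\int_0^{y_0}\frac{D(y)}{y+g}\,dy ,
$$
where $f_{\rm reg}$ is the contribution of the circle $|g|=y_0$. By Proposition~\ref{prop:disc}, $D$ is exponentially small on the real axis. So we may expand in $g$, and
\begin{equation}
\label{eq:dispersion}
f_n=\frac{(-1)^{n+1}}\pi\int_0^{y_0}D(y)\,\frac{dy}{y^{n+1}}+O(y_0^{-n}).
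\end{equation}
For any fixed $y_1>0$, the range $y\ge y_1$ contributes only $O(y_1^{-n})$. Hence Theorem~\ref{thm:large} follows from Proposition~\ref{prop:disc} and
$$
\int_0^\infty(3y)^{-N/2-2}e^{-1/(3y)}\frac{dy}{y^{n+1}}=3^n\,\Gamma\Big(n+\frac N2+2\Big).
$$

For both choices of $f$, formula (\ref{eq:dispersion}) shows that for $|\zeta|<1/3$
\begin{equation}
\label{eq:Borel}
\sum_nf_n\frac{\zeta^n}{n!}=\cB_{\rm reg}(\zeta)-\frac1\pi\int_0^{y_0}D(y)e^{-\zeta/y}\frac{dy}y ,
\end{equation}
where $\cB_{\rm reg}$ is entire and of exponential type. By Proposition~\ref{prop:disc}, the integral is holomorphic for $\Re\zeta>-1/3$.

Now let $|\alpha|\le\pi/2-3\eta$. For $\zeta>0$, we deform the path in (\ref{eq:Borel}) into the segment from $0$ to $y_0e^{i\alpha}$, followed by the arc back to $y_0$. The integral over the segment is bounded and holomorphic on $\Re(\zeta e^{-i\alpha})>0$. The integral over the arc is entire and of exponential type. Varying $\alpha$ continues (\ref{eq:Borel}) to $|\arg\zeta|<\pi-3\eta$, with at most exponential growth. The left side of (\ref{eq:Borel}) does not depend on $\eta$, and $\eta$ can be taken arbitrarily small. These sectors, together with the half-plane $\Re\zeta>-1/3$, cover $\bC\setminus(-\infty,-1/3]$. This proves Theorem~\ref{thm:Borel}.
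\end{proof}

\begin{rem}
The last argument also applies to $\Lam_1$ and $\Lam_2$ as functions of $\ep$, by Proposition~\ref{prop:imaginary}. So the $\ep$-expansions of these two critical exponents in the local potential approximation are Borel summable. Their Borel transforms are holomorphic off $(-\infty,-(N+8)/9]$.
\end{rem}

\appendix
\section*{Appendix. Examples of low order terms}

Let $N=1$. Up to total degree four in $\ep$ and $\ka$, the recursion (\ref{eq:P}) gives
$$
B=\ep\ka-(9-6\ep-6\ep^2)\ka^2+(162-342\ep)\ka^3-6480\ka^4+\cdots .
$$
At the fixed point,
$$
\ep=9\ka-216\ka^2+10368\ka^3+\cdots,\qquad
\Theta=\ep-2\ep^2+\frac{34}3\ep^3+\cdots .
$$
Solving $gb'(g)=\Theta(b(g))$ gives $b=3g-18g^2+261g^3+\cdots$. Thus
$$
\beta_2=6,\qquad\beta_3=-36,\qquad\beta_4=522,
$$
in agreement with \cite{BP}. These values are only a few percent of the right side of (\ref{eq:large}), so that formula is a poor approximation at low orders.

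\end{document}
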